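\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb,algorithm,algpseudocode,natbib}

\newcommand{\PR}{P_{\mathrm{RG}}}
\newcommand{\PD}{P_{\mathrm{DG}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Convergence Rates of Optimal Deterministic Scans\\
for Multi-Component MCMC Samplers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gibbs sampler can select the component to update at random or follow a
sequence fixed in advance. With two components the deterministic choice
converges faster, but with $n$ components a repeated sweep can be slower by a
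factor of order $n^2$. We determine what the best deterministic scan achieves.
Let $\gamma$ be the $L^2$ spectral gap of the random scan with selection
probabilities $p_1,\dots,p_n$. For every $n$ we construct a periodic scan,
independent of the target, that converges strictly faster than the random scan
whenever $\gamma>0$ is small enough. As $\gamma\to0$, the best speed-up that can
be guaranteed is exactly $1/(1-\sum_ip_i^2)$. For uniform selection
probabilities and general $\gamma$, the optimal worst-case relaxation time of a
deterministic scan is $1/\gamma+n/\sqrt\gamma$, up to a factor $n^{o(1)}$. One
explicit scan attains this for all targets. Both constructions also apply to
non-negative definite conditional Metropolis-Hastings updates.
\end{abstract}

\section{Introduction}\label{sec:intro}

Component-wise Markov chain Monte Carlo (MCMC) algorithms explore a multivariate
distribution by changing one block of variables at a time. Anyone who runs such
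an algorithm must decide in which order to visit the blocks. We study how fast a
Gibbs sampler can be made to converge when this order involves no randomness.

Let $\Pi$ be a distribution on $\mathsf X_1\times\dots\times\mathsf X_n$, where
$n\ge2$. To \emph{update} component $i$ is to redraw it from its full
conditional distribution. Denote the corresponding kernel by $P_i$. The
random-scan Gibbs (RG) sampler has kernel $\PR=\sum_ip_iP_i$.

\begin{algorithm}[H]
\caption{Random-scan Gibbs sampler with selection probabilities $p_1,\dots,p_n>0$}
\begin{algorithmic}[1]
\State Draw $i$ from the distribution $p$, independently of the past.
\State Update component $i$, and return to step 1.
\end{algorithmic}
\end{algorithm}

A deterministic scan is specified by a word $w=w_1\cdots w_t$ in the letters
$1,\dots,n$. Its kernel is $P_w=P_{w_1}\cdots P_{w_t}$.

\begin{algorithm}[H]
\caption{Deterministic-scan Gibbs sampler with word $w$}
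\begin{algorithmic}[1]
\State Update components $w_1,\dots,w_t$ in turn, and repeat.
\end{algorithmic}
\end{algorithm}

The usual choice is a \emph{sweep}, in which each letter occurs once. For $n=2$
and $p=(r,1-r)$, \citet{QJ} found an exact relation between the $L^2$
convergence rate $\rho(\PD)$ of the sweep and that of the RG sampler. It implies
\begin{equation}\label{eq:QJ}
\rho(\PD)^{1/2}\le\rho(\PR)^{1/\{2r(1-r)\}},
\end{equation}
so the deterministic scan is faster, update for update. They left the comparison
for more components open.

For sweeps, the comparison is now well understood, and \eqref{eq:QJ} does not
survive. Either scan can be polynomially faster than the other \citep{RR16,He}.
If one of them has a spectral gap, so does the other \citep{CLM}. Let
$\gamma=1-\rho(\PR)$, so that the RG sampler relaxes in about $1/\gamma$
updates. For uniform $p$, \citet{GM} showed that a sweep relaxes within
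$O(n^2/\gamma)$ updates, and an example of \citet{RR16} attains this order for
every sweep. \citet{KJQ} and \citet{Kwon} extend and sharpen these comparisons.
The same factor $n^2$ occurs in coordinate descent \citep{SY}, and there it
persists if each sweep is followed by its reversal \citep{XXS}.

Much less is known about other words. The bound of \citet{GM} covers them, but
it never gives fewer than order $n^2/\gamma$ updates. \citet{AR} match the RG
sampler up to a constant by walking on an expander graph, at the price of a
bounded number of fresh random bits per update. This leaves a basic question: is
a random scan needed at all, or is the sweep just a poor deterministic scan?

We answer this question for every $n$. Let $T_p(\gamma)$ be the least length of
a word that contracts $L^2$ distances to $\Pi$ by the factor $1/e$, for
\emph{every} target $\Pi$ whose RG gap is at least $\gamma$. We prove that
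\begin{equation}\label{eq:limit}
\lim_{\gamma\to0}\gamma\,T_p(\gamma)=1-\sum_{i=1}^np_i^2 .
\end{equation}
For uniform $p$, $n\ge3$ and $\gamma\le1/(20n)$, we also prove that
\begin{equation}\label{eq:allgaps}
\frac1{100}\Big(\frac1\gamma+\frac n{\sqrt\gamma}\Big)\le T_p(\gamma)\le
e^{C\sqrt{\log n}}\Big(\frac1\gamma+\frac n{\sqrt\gamma}\Big),
\end{equation}
where $C$ is an absolute constant. The gap never exceeds $1/n$, so
\eqref{eq:allgaps} covers essentially all possible values.

Four consequences deserve mention. (i) The limit in \eqref{eq:limit} is below
one. For any number of components, one fixed periodic scan beats the RG sampler
on all sufficiently slowly mixing targets. (ii) When $n=2$ the limit is
$2r(1-r)$, the constant in \eqref{eq:QJ}. (iii) The worst-case loss of $n^2$ for
sweeps can be reduced to $n^{1/2+o(1)}$, and to $n^{o(1)}$ once
$\gamma\le n^{-2}$. (iv) For $\gamma\gg n^{-2}$, randomness does help. Our lower
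bounds exhibit single targets on which all words are slow, so they apply even to
scans designed with full knowledge of $\Pi$.

The main contributions are the two upper bounds. They hold on general state
spaces and do not involve the dimension or the smallest probability of $\Pi$.
The term $n/\sqrt\gamma$ in the lower bound comes from adapting a construction
of \citet{WS} for finite-sum optimization.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:basic} collects
some properties of the samplers. We prove \eqref{eq:limit} in
Section~\ref{sec:small}. Section~\ref{sec:all} establishes \eqref{eq:allgaps}
and treats conditional Metropolis-Hastings (CMH) updates.
Section~\ref{sec:final} discusses what remains open. The examples behind the
lower bounds are in the appendices.

\section{Preliminary Markov Chain Theory}\label{sec:prelim}

All state spaces are Polish. Let $L_0^2(\Pi)$ be the real Hilbert space of
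square integrable functions with mean zero. We write $\ip{\cdot}{\cdot}$ for its
inner product and $\|\cdot\|$ for both its norm and the operator norm. If $P$
leaves $\Pi$ invariant and $\nu$ is a distribution with a square integrable
density, then
\[
\Big\|\frac{\mathrm d(\nu P)}{\mathrm d\Pi}-1\Big\|\le
\|P\|\,\Big\|\frac{\mathrm d\nu}{\mathrm d\Pi}-1\Big\| .
\]
The left side is at least twice the total variation distance between $\nu P$ and
$\Pi$. Thus $T_p(\gamma)$ is the least length of a word with $\|P_w\|\le1/e$ for
all targets with RG gap at least $\gamma$.

The $L^2$ convergence rate $\rho(P)$ is the infimum of those $\rho$ for which
$\|\mathrm d(\nu P^m)/\mathrm d\Pi-1\|=O(\rho^m)$ for every such $\nu$. One
always has $\rho(P)\le\|P\|$, with equality when $P$ is reversible
\citep[Theorem~2.1]{RR97}. On a finite space, $\rho(P)=\lim_m\|P^m\|^{1/m}$.

Let $B$ be self-adjoint with $0\le B\le I$. Since $(1-x)^2\le1-x\le1-x^2$ on
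$[0,1]$,
\begin{equation}\label{eq:loss}
\|f-Bf\|^2\le\ip{(I-B)f}{f}\le\|f\|^2-\|Bf\|^2 .
\end{equation}
For any contraction $B$, we call $\|f\|^2-\|Bf\|^2$ the \emph{loss} incurred by
applying $B$ to $f$. Losses add up when operators are applied in succession.
This bookkeeping is standard for products of projections, and it also underlies
the bounds of \citet{GM} and \citet{Kwon}.

\section{Basic Properties of Multi-component Samplers}\label{sec:basic}

We assume that no component is almost surely constant. Write $p_*=\min_ip_i$ and
\[
\sigma=1-\sum_ip_i^2=\sum_ip_i(1-p_i).
\]
The length of a word $w$ is $|w|$, and $\#_i(w)$ counts its occurrences of $i$.

\subsection{Dirichlet forms}

Each $P_i$ is an orthogonal projection on $L_0^2(\Pi)$. Put
\[
Q_i=I-P_i,\qquad |f|_i^2=\ip{Q_if}{f},\qquad L=\sum_ip_iQ_i,\qquad
\En(f)=\ip{Lf}{f}.
\]
Then $0\le L\le I$, and $\gamma=\inf\{\En(f):\|f\|=1\}$. Taking $f$ to depend on
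one component shows that $\gamma\le p_*$. We will often use
\[
\|Q_if\|\le|f|_i\le\|f\|,\qquad |\ip{Q_if}{g}|\le|f|_i\,|g|_i .
\]

To \emph{run} a word $w$ on $f$ is to apply $P_{w_1}$, then $P_{w_2}$, and so
on. The result is $P_w^*f$. A word followed by its mirror image has operator
$P_wP_w^*$, which is self-adjoint and lies between $0$ and $I$.

\begin{lemma}\label{lem:warm}
Let $S$ consist of $R$ copies of the word $1\,2\cdots n\,n\cdots2\,1$. If
running $S$ on $f$ incurs loss $\Lambda$ and produces $g$, then
$|g|_i^2\le n\Lambda/R$ for every $i$.
\end{lemma}

\begin{proof}
Let $B$ be the operator of one copy. The loss during the $r$th copy is
$\ip{B^{2r-2}(I-B^2)f}{f}$, which is non-increasing in $r$. Hence the last $n$
updates lose at most $\Lambda/R$. Let their letters be $i_1,\dots,i_n$ and their
iterates be $x_0,\dots,x_n=g$. We have $|x_j|_{i_j}\le|x_{j-1}|_{i_j}$ and
$\|x_l-x_{l-1}\|\le|x_{l-1}|_{i_l}$. By the triangle inequality, Cauchy-Schwarz
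and \eqref{eq:loss},
\[
|g|_{i_j}\le\sum_{l\ge j}|x_{l-1}|_{i_l}\le\sqrt{n\Lambda/R}. \qedhere
\]
\end{proof}

\subsection{Products of targets}

The next lemma merges several hard examples into one.

\begin{lemma}\label{lem:product}
Let $\Pi^1,\dots,\Pi^J$ be $n$-component targets. Regard their product as an
$n$-component target whose $i$th component is the tuple of $i$th components. Its
RG gap is the least of the $J$ gaps. For every word $w$, its value of $\|P_w\|$
is at least that of each factor.
\end{lemma}

\begin{proof}
The space $L_0^2$ of the product is the orthogonal sum over $j$ of
$L^2(\Pi^1\otimes\dots\otimes\Pi^{j-1})\otimes L_0^2(\Pi^j)$. The $j$th summand
is invariant under $P_i$. On it, $P_i$ is the tensor product of a projection
with the update $P_i^j$ of $\Pi^j$, so $P_i\le I\otimes P_i^j$. This bounds the
gap from below. The other assertions follow by restricting to functions of a
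single factor.
\end{proof}

\section{Quantitative Relationship between $\rho(P_w)$ and $\rho(\PR)$}
\label{sec:small}

\subsection{Main result}

Part (a) below is proved in Section~\ref{sec:proofsmall}, and part (b) in
Appendix~\ref{app:small}.

\begin{theorem}\label{thm:small}
Fix $n$, $p$ and $\eta\in(0,1/2)$.
\begin{enumerate}
\item[(a)] There are a word $w$ and an integer $M$, depending only on $p$ and
$\eta$, such that
\[
\#_i(w)\le(1+\eta)\,p_i(1-p_i)\,M,\qquad i=1,\dots,n,
\]
and such that, for every target,
\[
\|P_w\|\le\exp\{-(1-\eta)M\min(\gamma,\gamma_0)\},\qquad
\gamma_0=\Big(\frac{\eta}{24M}\Big)^2 .
\]
Moreover, $\log M\le C_\eta\log(1/p_*)\log\log(3/p_*)$, where $C_\eta$ depends
only on $\eta$.
\item[(b)] For every sufficiently small $\gamma>0$, there is a target on a
finite space, with RG gap $\gamma$, such that every word $v$ satisfies
\[
\|P_v\|\ge\rho(P_v)\ge\exp\{-(1+\eta)\gamma|v|/\sigma\}.
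\]
\end{enumerate}
\end{theorem}

The word in (a) has length at most $(1+\eta)\sigma M$. Repeating it
$\lceil1/\{(1-\eta)M\gamma\}\rceil$ times gives the upper bound in
\eqref{eq:limit}, and (b) gives the lower bound. Because
$e^{-\gamma}\le(1-\gamma)^{1-\gamma}$, we also obtain an analogue of
\eqref{eq:QJ}.

\begin{corollary}\label{cor:rate}
For every target with $\gamma\le\gamma_0$,
\[
\rho(P_w)^{1/|w|}\le\rho(\PR)^{(1-3\eta)/\sigma}.
\]
If $3\eta<\sum_ip_i^2$ and $0<\gamma\le\gamma_0$, then the deterministic scan
converges strictly faster per update than the RG sampler.
\end{corollary}

\begin{example}
Let $p$ be uniform. The optimal speed-up is then $n/(n-1)$. For fixed $\eta$, the
scan comes within a factor $1+O(\eta)$ of this as soon as
$\gamma\le n^{-C'_\eta\log\log(3n)}$. For large $n$, this includes targets with
exponentially small gaps.
\end{example}

The advantage survives unequal computing times. If an update of component $i$
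takes time $t_i$, then one pass through $w$ takes at most
\[
(1+\eta)M\sum_ip_i(1-p_i)t_i\le(1+\eta)(1-p_*)\,M\sum_ip_it_i .
\]
The last factor, $M\sum_ip_it_i$, is the expected time for $M$ steps of the RG
sampler. So for small $\eta$ and $0<\gamma\le\gamma_0$, the deterministic scan is
also faster per unit time, whatever the $t_i$.

\subsection{Proof of Theorem~\ref{thm:small}(a)}\label{sec:proofsmall}

The word will list all outcomes of a random word with limited independence. A
block picked at random from the list looks like a run of the RG sampler. The
difficulty is that the function entering this block depends on which block it
is, and so it may anticipate the updates to come. The following lemma shows that
anticipation has little effect on the mean drift.

\begin{lemma}\label{lem:key}
Let $\epsilon\in(0,1)$ and $k_0=\lceil2^{17}\epsilon^{-4}\rceil$. Let $k$ and
$q\ge2k$ be integers with $k\ge k_0+2+\log_2\log_2q$. On a finite probability
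space, let $W_1,\dots,W_q$ be letters with law $p$, any $2k$ of which are
independent. Let $V_0$ be a random element of $L_0^2(\Pi)$ that may depend on
these letters in any way, and put $V_j=P_{W_j}V_{j-1}$. Suppose that $D>0$
satisfies
\begin{equation}\label{eq:hyp}
\sum_{j=1}^q\E|V_{j-1}|_{W_j}^2\le D,\qquad
\E\,\En(V_0)\le\frac{\epsilon^2p_*}{16k^2}\,D .
\end{equation}
Then $u=q^{-1}\sum_{j=0}^{q-1}\E V_j$ satisfies
\[
\ip{\E V_0-\E V_q}{u}\ge q\,\En(u)-\epsilon\sqrt{qD\,\En(u)} .
\]
\end{lemma}

The idea is to expand $V_j$ in orthogonal polynomials of the future letters.
Anticipation of degree $m$ has to be supplied by anticipation of degree $m+1$,
and the required amounts grow doubly exponentially in $m$. This is incompatible
with a polynomial bound at degree $k$.

\begin{proof}
By scaling, take $D=1$. Set
\[
\mu=\frac{p_*}{2k},\qquad c=1+\frac1{2k},\qquad \beta=\frac{\epsilon^2}2,\qquad
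\zeta=\frac\beta{4k}.
\]

\emph{Step 1: two auxiliary forms.} Define
$\ip{f}{g}_*=\ip{(L+\mu)^{-1}f}{g}$, with norm $\|\cdot\|_*$, and define the
seminorm $\|f\|_\circ^2=\ip{Lf}{f}_*$. Then
$\|f\|_\circ^2\le\min\{\|f\|^2,\En(f)/\mu\}$, so \eqref{eq:hyp} gives
$\E\|V_0\|_\circ^2\le\zeta$. We claim that, for any $f,y_1,\dots,y_n$,
\begin{equation}\label{eq:forms}
|f|_i^2\le c\,\|f\|_\circ^2,\qquad
\Big\|\sum_ip_iQ_iy_i\Big\|_*^2\le\sum_ip_i|y_i|_i^2 .
\end{equation}
For the first inequality, write $f=Lg+\mu g$. Then
\[
|f|_i\le\|Lg\|+\mu\sqrt{\En(g)/p_*}
\le\sqrt{1+\mu/p_*}\,\sqrt{\|Lg\|^2+\mu\En(g)}=\sqrt c\,\|f\|_\circ .
\]
For the second, Cauchy-Schwarz gives, for every $z$,
\begin{equation}\label{eq:cs}
\Big|\Big\langle\sum_ip_iQ_iy_i,z\Big\rangle\Big|^2\le
\Big(\sum_ip_i|y_i|_i^2\Big)\En(z).
\end{equation}
Now use $\|g\|_*^2=\sup_{z\neq0}\ip{g}{z}^2/\{\En(z)+\mu\|z\|^2\}$.

\emph{Step 2: expansion in the future letters.} Let
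$\phi_0=1,\phi_1,\dots,\phi_{n-1}$ be an orthonormal basis of $L^2(p)$. For
$\alpha\in\{0,\dots,n-1\}^q$, put $\chi_\alpha=\prod_j\phi_{\alpha_j}(W_j)$. Let
$|\alpha|$ be the number of non-zero entries of $\alpha$, and let $s(\alpha)$ be
the position of the first one, with $s(0)=q+1$. The $\chi_\alpha$ with
$|\alpha|\le k$ are orthonormal. Those with $|\alpha|\le k-1$ and $s(\alpha)>j$
remain orthonormal conditionally on $W_j=i$.

Let $f_\alpha(j)=\E(\chi_\alpha V_j)$, and let $e_j$ be the $j$th unit vector.
For $1\le j<s(\alpha)$, expanding in the basis $\phi_a$ gives
\begin{equation}\label{eq:y}
y_{\alpha,j}(i):=\E(\chi_\alpha V_{j-1}\mid W_j=i)
=f_\alpha(j-1)+\sum_{a=1}^{n-1}\phi_a(i)\,f_{\alpha+ae_j}(j-1).
\end{equation}
Since $V_{j-1}-V_j=Q_{W_j}V_{j-1}$,
\begin{equation}\label{eq:evolve}
\Delta_\alpha(j):=f_\alpha(j-1)-f_\alpha(j)=\sum_ip_iQ_iy_{\alpha,j}(i)
=Lf_\alpha(j-1)+G_\alpha(j),
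\end{equation}
where $G_\alpha(j)=\sum_ip_iQ_i\{y_{\alpha,j}(i)-f_\alpha(j-1)\}$. Define
\begin{align*}
b_m&=\sum_{|\alpha|=m}\|f_\alpha(s(\alpha)-1)\|_\circ^2, &&1\le m\le k,\\
d_m&=\sum_{|\alpha|=m}\ \sum_{1\le j<s(\alpha)}\|\Delta_\alpha(j)\|_*^2,
&&1\le m<k,\\
g_m&=\sum_{|\alpha|=m}\ \sum_{1\le j<s(\alpha)}\ \sum_ip_i\,
|y_{\alpha,j}(i)-f_\alpha(j-1)|_i^2, &&0\le m<k .
\end{align*}
These quantities satisfy
\begin{equation}\label{eq:three}
g_m\le c\,b_{m+1},\qquad \sum_{m=1}^{k-1}d_m\le1,\qquad b_k\le4q^2 .
\end{equation}
For the first bound, apply the first inequality of \eqref{eq:forms} and then
Parseval's identity to \eqref{eq:y}. Each index of degree $m+1$ arises exactly
once as $\alpha+ae_j$ with $|\alpha|=m$, $a\ge1$ and $j<s(\alpha)$.

For the second bound, fix $j$ and sum over $\alpha$ with $|\alpha|<k$ and
$s(\alpha)>j$. By \eqref{eq:forms} and Bessel's inequality conditionally on
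$W_j=i$,
\[
\sum_\alpha\|\Delta_\alpha(j)\|_*^2\le\sum_ip_i\sum_\alpha|y_{\alpha,j}(i)|_i^2
\le\E|V_{j-1}|_{W_j}^2 .
\]
Summing over $j$ and using \eqref{eq:hyp} gives the claim.

For the third, group the indices by $s(\alpha)$. Bessel's inequality gives
$b_k\le\sum_{j<q}\E\|V_j\|_\circ^2$. By Cauchy-Schwarz and \eqref{eq:hyp},
$\E\|V_j-V_0\|^2\le q$. Hence $b_k\le q(2\zeta+2q)\le4q^2$.

\emph{Step 3: a recursion in the degree.} Abbreviate \eqref{eq:evolve} as
$\Delta=Lf+G$. Since $L\le I$,
\[
\|f-\Delta\|_\circ^2-\|f\|_\circ^2
=-2\ip{\Delta-G}{\Delta}_*+\ip{L\Delta}{\Delta}_*
\le2\ip{G}{\Delta}_*-\|\Delta\|_*^2 .
\]
Sum this over $1\le j<s(\alpha)$ and $|\alpha|=m$. The left side telescopes, and
$\sum_{|\alpha|=m}\|f_\alpha(0)\|_\circ^2\le\zeta$ by Bessel's inequality. By
\eqref{eq:forms} and \eqref{eq:three}, the sum of the terms
$\|G_\alpha(j)\|_*^2$ is at most $c\,b_{m+1}$. Therefore
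\begin{equation}\label{eq:rec}
b_m\le\zeta+2\sqrt{c\,b_{m+1}d_m}-d_m,\qquad 1\le m<k .
\end{equation}

\emph{Step 4: $b_1\le\beta$.} Suppose instead that $b_1>\beta$. By
\eqref{eq:rec}, $b_m\le\zeta+c\,b_{m+1}$. As $c^k\le2$, this gives
$b_1\le2(b_m+k\zeta)$, and so $b_m\ge\beta/4\ge2\zeta$ for all $m\le k$.
Substituting into \eqref{eq:rec} and using $c\le2$ yields
\[
b_m^2\le32\,d_m\,b_{m+1},\qquad 1\le m<k .
\]
Some $m_0\le k_0$ has $d_{m_0}\le1/k_0$, whence
$b_{m_0+1}\ge\beta^2k_0/512\ge64$. Since every $d_m$ is at most one, we also
have $b_{m+1}/32\ge(b_m/32)^2$. It follows that
\[
b_k\ge32\cdot2^{2^{k-1-k_0}}\ge32q^2,
\]
which contradicts \eqref{eq:three}.

\emph{Step 5: the mean.} Summing \eqref{eq:evolve} for $\alpha=0$ gives
$\E V_0-\E V_q=qLu+\sum_jG_0(j)$. By \eqref{eq:cs} and Cauchy-Schwarz,
$|\sum_j\ip{G_0(j)}{u}|\le\sqrt{q\,g_0\,\En(u)}$. Finally,
$g_0\le c\,b_1\le\epsilon^2$.
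\end{proof}

We can now build the scan. Put $\epsilon=\eta/6$, and let $k_0$ be as in
Lemma~\ref{lem:key}. For a prime $q$, set
\[
k=k_0+2+\lceil\log_2\log_2q\rceil,\qquad
R=\Big\lceil\frac{32nk^2}{\epsilon^2p_*}\Big\rceil .
\]
Choose the least prime $q$ for which
\begin{equation}\label{eq:q}
q\ge\frac{8R}{\epsilon^2p_*}.
\end{equation}
Let $N=q^{2k}$ and $M=Nq$. Since $n\le1/p_*$, Bertrand's postulate shows that
$q$ is at most $p_*^{-4}$ times a constant depending on $\epsilon$. This gives
the stated bound on $\log M$.

Choose a map $\psi:\mathbb Z_q\to\{1,\dots,n\}$ such that the proportions
$\tilde p_i=|\psi^{-1}(i)|/q$ satisfy $|\tilde p_i-p_i|\le1/q$. Then
$\tilde p_i\ge(1-\epsilon)p_i\ge p_*/2$. List the polynomials $F_1,\dots,F_N$ of
degree less than $2k$ over $\mathbb Z_q$, and form the \emph{blocks}
\[
B_l=\psi(F_l(1))\,\psi(F_l(2))\cdots\psi(F_l(q)).
\]
By polynomial interpolation, the letters of a uniformly chosen block have law
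$\tilde p$, and any $2k$ of them are independent. This is the classical
construction of \citet{Joffe}. With $S$ as in Lemma~\ref{lem:warm}, define
\[
w'=S\,B_1\,S\,B_2\cdots S\,B_N\,S .
\]
Its length is $\ell=M+2nR(N+1)\le(1+\epsilon)M$. The word $w$ is obtained from
$w'$ by collapsing each run of equal letters to a single letter.

\begin{proof}[Proof of Theorem~\ref{thm:small}(a)]
Since $P_i^2=P_i$, we have $P_w=P_{w'}$. At each position of a block other than
the first, a run of $i$ begins in a proportion $\tilde p_i(1-\tilde p_i)$ of the
blocks. Hence
\[
\#_i(w)\le N\{1+q\,\tilde p_i(1-\tilde p_i)\}+4NR
\le M\Big\{p_i(1-p_i)+\frac{6R}q\Big\}.
\]
By \eqref{eq:q}, $6R/q\le\epsilon p_*/2\le\epsilon p_i(1-p_i)$. This proves the
bound on $\#_i(w)$.

For the rest of the proof, $\En$ is formed with the weights $\tilde p$, so that
$\En(f)\ge(1-\epsilon)\gamma\|f\|^2$. Let $A=P_{w'}P_{w'}^*$, and let
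$\kappa>1-\|A\|$. As $\|A\|$ belongs to the spectrum of $A$, there is a unit
vector $v$ with $\|v-Av\|\le\kappa$. Run $w'$ and then its mirror image on $v$.
The result is $Av$, and the total loss is $1-\|Av\|^2\le2\kappa$. By
\eqref{eq:loss} and Cauchy-Schwarz, every iterate lies within
$2\sqrt{\ell\kappa}$ of $v$.

The run contains $2N$ blocks, half of them reversed, and each is immediately
preceded by its own copy of $S$. Pick one of these blocks uniformly at random.
Let $W_1,\dots,W_q$ be its letters, and let $V_0$ be the iterate entering it.
Any $2k$ of the letters are independent with law $\tilde p$. With $D=\kappa/N$,
the first condition in \eqref{eq:hyp} follows from \eqref{eq:loss}.
Lemma~\ref{lem:warm} gives $\E\,\En(V_0)\le nD/R$, which implies the second
condition for the weights $\tilde p$.

Let $u$ be as in Lemma~\ref{lem:key}, and put $X=M\En(u)$. The vector $v-Av$ is
the sum of the decrements $Q_ix$ over all updates, where $i$ is the letter and
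$x$ is the current iterate. The updates inside blocks contribute
$2N(\E V_0-\E V_q)$, and Lemma~\ref{lem:key} gives
\[
2N\ip{\E V_0-\E V_q}{u}\ge2X-2\epsilon\sqrt{\kappa X}.
\]
Each letter occurs at most $8NR$ times in the copies of $S$. By Cauchy-Schwarz
and \eqref{eq:q}, those updates contribute to $\ip{v-Av}{u}$ at most
\[
\sqrt{2\kappa}\,\Big(8NR\sum_i|u|_i^2\Big)^{1/2}
\le\sqrt{2\kappa}\,\Big(\frac{16RX}{qp_*}\Big)^{1/2}\le2\epsilon\sqrt{\kappa X}
\]
in absolute value. Since $u$ is an average of iterates, $\|u\|\le1$. Thus
\[
\kappa\ge\ip{v-Av}{u}\ge2X-4\epsilon\sqrt{\kappa X}\ge2X-2\epsilon(\kappa+X).
\]
If $\kappa\le\epsilon^2/(4\ell)$, then $\|u\|\ge1-\epsilon$, and hence
$X\ge(1-\epsilon)^3M\gamma$. In that case
\[
\kappa\ge\frac{2(1-\epsilon)^4}{1+2\epsilon}\,M\gamma\ge2(1-6\epsilon)M\gamma .
\]
Letting $\kappa$ decrease to $1-\|A\|$ and using $\ell\le2M$, we conclude that
\[
1-\|P_{w'}\|^2\ge\min\Big\{2(1-\eta)M\gamma,\frac{\epsilon^2}{8M}\Big\}
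\ge2(1-\eta)M\min(\gamma,\gamma_0).
\]
The inequality $1-x\le e^{-x}$ completes the proof.
\end{proof}

\section{Relationships for Arbitrary Spectral Gaps}\label{sec:all}

Theorem~\ref{thm:small} compares the two scans sharply when $\gamma$ is small.
We now give up the exact constant in exchange for a bound that holds for every
$\gamma>0$.

\subsection{Samplers with Gibbs updates}

Let $p$ be uniform, and put
\[
h=\big\lceil\sqrt{\log_2n}\,\big\rceil,\qquad b=2^h .
\]
The following result gives \eqref{eq:allgaps}. Part (a) is proved in
Section~\ref{sec:proofall}, and part (b) in Appendix~\ref{app:all}.

\begin{theorem}\label{thm:all}\leavevmode
\begin{enumerate}
\item[(a)] There is a periodic sequence $w_1w_2\cdots$, depending only on $n$,
such that for every target with $\gamma>0$ and every $t$,
\[
\|P_{w_1\cdots w_t}\|\le e^{-\lfloor t/\tau\rfloor},\qquad
\tau=33h^2b^9\Big(\frac1\gamma+\frac n{\sqrt\gamma}\Big).
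\]
\item[(b)] Let $n\ge3$ and $0<\gamma\le1/(20n)$. There is a Gaussian target with
RG gap at least $\gamma$ such that $\|P_v\|>1/e$ for every word $v$ with
$|v|\le(1/\gamma+n/\sqrt\gamma)/100$.
\end{enumerate}
\end{theorem}

\begin{example}
Let $\Pi$ be uniform on the vectors in $\{0,1\}^n$ with at most one non-zero
entry. Then $\gamma=1/(2n)$, and every sweep needs order $n^3$ updates to relax
\citep{RR16,Kwon}. The scan in (a) needs at most $n^{3/2+o(1)}$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:all}(a)}\label{sec:proofall}

Let $\F$ be the field with $q=b^h$ elements, and note that $n\le q\le b^2n$.
Identify the components with $n$ elements of $\F$. For the other elements
$i\in\F$, set $P_i=I$. These dummy letters can be deleted at the end.

Choose additive subgroups $\{0\}=\F_0\subset\dots\subset\F_h=\F$ with
$|\F_j|=b^j$. Enumerate $\F$ as $x_1,\dots,x_q$ in such a way that, for each
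$j$, cutting the list into consecutive pieces of length $b^j$ produces the
cosets of $\F_j$. The \emph{sweep with multiplier $a\ne0$} is the word
$(ax_1)(ax_2)\cdots(ax_q)$.

\begin{algorithm}[H]
\caption{Construction of the folded scan}
\begin{algorithmic}[1]
\State Concatenate $q/b$ sweeps with distinct multipliers. The single letters
of this list are the words of level $0$.
\State For $j=1,\dots,2h-1$, split the list of words of level $j-1$ into
consecutive groups of $b$. Concatenate each group and append the mirror image
of the result. These are the words of level $j$.
\State Repeat the single word of level $2h-1$ forever.
\end{algorithmic}
\end{algorithm}

One forward and backward pass is the familiar way to make a sweep reversible
\citep{RS}. Its recursive use here resembles the reversible simulation of
\citet{Bennett}. The folding keeps the iterates close to one another, while the
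changing multipliers average out the differences that remain.

Every word of level $j$ is a palindrome whose operator lies between $0$ and $I$.
In particular, for each $j$, the scan is a concatenation of words of level $j$.
For $0\le r<h$, a word of level $h+r$ is built from $m=b^r$ sweeps, and its
length is $2^{h+r}mq\le b^4mn$.

\begin{lemma}\label{lem:fold}
Let $B$ be the operator of a word of level $h+r$, and let $m=b^r$. If
$m^2\gamma\le1$, then $\|B\|^2\le1-m^2\gamma/(16h^2b^4)$.
\end{lemma}

\begin{proof}
Run the word on a unit vector $v$, and let $D$ be the total loss. Form a tree
whose root is the whole word. The children of a node of level $j\ge1$ are the
$b$ words of level $j-1$ that make up its first half. The leaves correspond to
the pairs $(a,i)$, where $a$ is one of the $m$ multipliers and $i\in\F$ is the
letter. Let $v_\nu$ be the iterate entering node $\nu$, and let $D_\nu$ be the
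loss incurred during $\nu$.

Let $\nu'$ be a child of $\nu$. Applying \eqref{eq:loss} to each of its earlier
siblings and using Cauchy-Schwarz gives
\begin{equation}\label{eq:child}
\|v_{\nu'}-v_\nu\|^2\le b\,D_\nu .
\end{equation}
Nodes of the same level occupy disjoint time intervals, so their losses sum to
at most $D$.

For $0\le j\le h$, let $v_j(a,i)$ be the iterate entering the ancestor of level
$j$ of the leaf $(a,i)$. As a function of $i$, it is constant on the cosets of
$a\F_j$. Define
\[
G(i)=\frac1m\sum_av_0(a,i),\qquad u=\frac1q\sum_{i\in\F}G(i),\qquad
Z(i)=G(i)-u .
\]
The tree has depth less than $2h$, so \eqref{eq:child} shows that
\begin{equation}\label{eq:uv}
\|u-v\|\le2h\sqrt{bD}.
\end{equation}
By convexity and \eqref{eq:loss}, we also have $\sum_i|G(i)|_i^2\le D/m$.

We next bound $Z$ in the Hilbert space $\ell^2(\F;L_0^2(\Pi))$, whose norm and
inner product we mark with the subscript $\F$. For $j<h$, let
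$\Delta_{j,a}=v_j(a,\cdot)-v_{j+1}(a,\cdot)$. Each node of level $j$ has $b^j$
leaves, and each parent has $b$ children, so \eqref{eq:child} gives
\begin{equation}\label{eq:Delta}
\sum_a\|\Delta_{j,a}\|_\F^2\le b^{j+2}D .
\end{equation}
Let $A_{j,a}$ be the orthogonal projection that averages over cosets of $a\F_j$.
Two distinct elements of $\F$ lie in the same coset of $a\F_j$ for exactly
$b^j-1$ non-zero values of $a$. Hence $\sum_{a\ne0}A_{j,a}$ acts as
multiplication by $(q-b^j)/b^j$ on functions with sum zero. Because our $m$
multipliers are distinct,
\begin{equation}\label{eq:bessel}
\sum_a\|A_{j,a}Z\|_\F^2\le q\,b^{-j}\,\|Z\|_\F^2 .
\end{equation}
Now $v_h(a,\cdot)$ is constant, $Z$ has sum zero, and
$A_{j,a}\Delta_{j,a}=\Delta_{j,a}$. By \eqref{eq:Delta}, \eqref{eq:bessel} and
Cauchy-Schwarz,
\[
\|Z\|_\F^2=\ip{Z}{G}_\F=\frac1m\sum_{j=0}^{h-1}\sum_a
\ip{A_{j,a}Z}{\Delta_{j,a}}_\F\le\frac{hb}m\sqrt{qD}\,\|Z\|_\F .
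\]
Since $m\le q\le b^2n$, it follows that
\[
n\gamma\|u\|^2\le\sum_i|u|_i^2\le2\sum_i|G(i)|_i^2+2\|Z\|_\F^2
\le\frac{2D}m+\frac{2h^2b^2qD}{m^2}\le\frac{4h^2b^4nD}{m^2}.
\]
Combining this with \eqref{eq:uv} and $m\sqrt\gamma\le1$ yields
\[
1\le\|u\|+\|u-v\|\le\frac{4hb^2\sqrt D}{m\sqrt\gamma},
\]
which is the required lower bound on $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(a)]
Let $m=b^r$ be the largest power of $b$ not exceeding
$\min(\gamma^{-1/2},q/b)$. Then $m^2\gamma\le1$ and
$m\ge\min(\gamma^{-1/2},n)/b$. By Lemma~\ref{lem:fold}, any
$\lceil32h^2b^4/(m^2\gamma)\rceil$ consecutive words of level $h+r$ have a
product of norm at most $1/e$. Their total length is at most
\[
\frac{33h^2b^4}{m^2\gamma}\cdot b^4mn=\frac{33h^2b^8n}{m\gamma}\le\tau .
\]
Deleting the dummy letters can only shorten them. The first $t$ updates
therefore contain at least $\lfloor t/\tau\rfloor$ disjoint groups of this kind.
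\end{proof}

\subsection{Samplers with Metropolis-Hastings updates}

The identity $P_i^2=P_i$ was needed only to pass from $w'$ to $w$ in
Section~\ref{sec:proofsmall}. Every other step in the proofs of the upper bounds
uses only that the $P_i$ are self-adjoint with $0\le P_i\le I$. This gives the
following.

\begin{corollary}
Let $P_1,\dots,P_n$ be any $\Pi$-reversible, non-negative definite kernels, and
let $\gamma$ be the spectral gap of $\sum_ip_iP_i$. The word $w'$ has length at
most $(1+\eta)M$ and satisfies
\[
\|P_{w'}\|\le\exp\{-(1-\eta)M\min(\gamma,\gamma_0)\}.
\]
For uniform $p$, Theorem~\ref{thm:all}(a) holds as stated.
\end{corollary}

This covers lazy CMH updates with arbitrary proposals, as well as Gibbs updates
of overlapping blocks. No comparison between the CMH updates and their Gibbs
counterparts is required.

\begin{remark}
Non-negative definiteness cannot simply be dropped. In an example of
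\citet[Section~5.1]{QJ}, the target is uniform on $\{1,2\}^2$ and the
Metropolis-Hastings update always flips the first component. The random scan has
a spectral gap, but every word has $\|P_w\|=1$.
\end{remark}

\section{Final Remarks}\label{sec:final}

The superiority of the deterministic scan in \eqref{eq:QJ} extends to any number
of components in the slow-mixing limit, once scans other than sweeps are
allowed. With two components the distinction does not arise, since every word
collapses to an alternating one. At the level of powers of $n$, randomness in
the scan improves the worst case only when the RG sampler relaxes in fewer than
$n^2$ updates.

These are worst-case statements, and we have not optimized the constants. The
period in Theorem~\ref{thm:small} is very long. The strict inequality in
Corollary~\ref{cor:rate} needs $\eta$ of order $1/n$ when $p$ is uniform, which
makes $\gamma_0$ much smaller than it is for fixed $\eta$. The folded scan has
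period $n^{2+o(1)}$. We do not know whether the factor $e^{C\sqrt{\log n}}$ in
\eqref{eq:allgaps} can be replaced by a constant. The targets in
Theorem~\ref{thm:all}(b) have high-dimensional components, and better bounds may
hold for scalar or binary ones. It would also be useful to have versions of both
theorems for relative entropy.

\appendix

\section{Proof of Theorem~\ref{thm:small}(b)}\label{app:small}

Fix a letter $i$. Let $x_i\in\{-1,1\}$, and let $x_j\in\mathbb Z_4$ for
$j\ne i$. Put $y=\sum_{j\ne i}x_j$ modulo $4$. Let $s(y)=1$ for $y\in\{0,1\}$
and $s(y)=-1$ otherwise. For small $\gamma$, define $\theta\in(0,1)$ by
\[
1-\theta^2=\frac{\gamma(1-\gamma)}{p_i(1-p_i)},
\]
and let $\Pi^i(x)\propto1+\theta x_is(y)$.

The functions $f=x_i$ and $g=s(y)$ are unit vectors in $L_0^2(\Pi^i)$ with
$\ip{f}{g}=\theta$. We have $P_if=\theta g$ and $P_ig=g$. For $j\ne i$, we have
$P_jf=f$ and $P_jg=\theta f$. So the plane spanned by $f$ and $g$ is invariant.
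On this plane, $P_i$ projects onto $g$ and every other update projects onto $f$.
The restriction of $\PR$ has trace $1$ and determinant $p_i(1-p_i)(1-\theta^2)$,
so its eigenvalues are $\gamma$ and $1-\gamma$.

We check that the RG gap equals $\gamma$ when $\gamma$ is small. The entries of
the RG transition matrix are affine in $\theta$, so they extend to $\theta=1$.
The limiting matrix has exactly two closed communicating classes, namely
$\{x_i=s(y)=1\}$ and $\{x_i=s(y)=-1\}$. Indeed, an update of $i$ takes any state
into one of these sets, and no update leaves them. Within either set, any $x_j$
with $j\ne i$ can be raised by one when $y$ is even and lowered by one when $y$
is odd. These moves connect the set.

The eigenvalue $1$ of the limiting matrix therefore has algebraic multiplicity
two. By continuity, there is a fixed neighborhood of $1$ that contains exactly
two eigenvalues of $\PR$ for all small $\gamma$. They must be $1$ and
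$1-\gamma$. All eigenvalues lie in $[0,1]$, so the gap is $\gamma$.

A word $v$ switches between $i$ and the other letters at most $2\#_i(v)$ times,
and each switch multiplies the norm of the product on the plane by $\theta$.
Hence $\|P_v^m\|\ge\theta^{2m\#_i(v)}$ for every $m$.

Now let $\Pi$ be the product of $\Pi^1,\dots,\Pi^n$. Its gap is $\gamma$ by
Lemma~\ref{lem:product}. Every word $v$ has a letter $i$ with
$\#_i(v)\le|v|\,p_i(1-p_i)/\sigma$. For this letter,
\[
\rho(P_v)\ge\Big\{1-\frac\gamma{p_i(1-p_i)}\Big\}^{|v|p_i(1-p_i)/\sigma}
\ge\exp\{-(1+\eta)\gamma|v|/\sigma\},
\]
provided that $\gamma$ is small enough in terms of $p$ and $\eta$. \qed

\section{A Lemma concerning Gaussian Targets}

The following facts are known \citep{Amit,RS}. We include the short argument.

\begin{lemma}\label{lem:gauss}
Let $\Pi=N(0,A^{-1})$, let $U(x)=x^\top Ax$, and let $D$ be the block diagonal
part of $A$ determined by the $n$ components. Let $B_iz$ be the result of
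minimizing $U$ over the $i$th component, starting from $z$. The function
$f_z(x)=z^\top Ax$ satisfies $\|f_z\|^2=U(z)$ and $P_if_z=f_{B_iz}$. For uniform
$p$, the RG gap is $\lambda_{\min}(D^{-1}A)/n$.
\end{lemma}

\begin{proof}
For the inner product defined by $A$, the map $B_i$ is the orthogonal projection
onto $\{z:(Az)_i=0\}$. The corresponding $f_z$ are the linear functions that do
not involve the $i$th component. This gives the first two assertions.

Conditional expectation given a subspace of a Gaussian space acts on the $k$th
Wiener chaos as the $k$th symmetric tensor power of the orthogonal projection
onto that subspace \citep[Theorem~4.9]{Janson}. Since
$B_i^{\otimes k}\le B_i\otimes I$, the norm of $\PR$ is attained on the first
chaos. There it acts as $n^{-1}\sum_iB_i=I-n^{-1}D^{-1}A$.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}(b)}\label{app:all}

There are finitely many words of the given length. By Lemma~\ref{lem:product},
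it suffices to find a suitable Gaussian target for each such word $v$
separately. Either $|v|\le1/(3\gamma)$ or $|v|\le n/(80\sqrt\gamma)$.

\emph{Case 1: $|v|\le1/(3\gamma)$.} Choose $i$ with $\#_i(v)\le|v|/n$, and
choose $j\ne i$. Take scalar components, and let $A$ equal the identity except
that $A_{ij}=A_{ji}=-\theta$, where $\theta=1-n\gamma$. By
Lemma~\ref{lem:gauss}, the gap is $\gamma$. On the span of $x_i$ and $x_j$, the
updates $P_i$ and $P_j$ project onto two lines whose angle has cosine $\theta$.
The other updates act there as the identity. As in Appendix~\ref{app:small}, and
because $n\gamma\le1/20$,
\[
\|P_v\|\ge\theta^{2\#_i(v)}\ge(1-n\gamma)^{2/(3n\gamma)}>1/e .
\]

\emph{Case 2: $|v|\le n/(80\sqrt\gamma)$.} Following the idea of \citet{WS}, we
build a chain whose $r$th link cannot be moved during the $r$th stretch of the
word. Let $d=\lfloor n/3\rfloor\ge n/5$ and $m=\lfloor(60\gamma)^{-1/2}\rfloor$.
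Then $md\ge|v|$, so $v$ can be cut into $m$ consecutive pieces of length at most
$d$. Choose sets $S_1,\dots,S_{2m}$ of $d$ letters each, such that consecutive
sets are disjoint and, for $r\le m$, no letter of the $r$th piece belongs to
$S_r$. This is possible because $n\ge3d$.

The state is a $2m\times n$ matrix $x$ with rows $x_r$, and the $i$th component
is the $i$th column. Put $s_r=\sum_{i\in S_r}x_{r,i}$ and $s_{2m+1}=0$, and let
\[
U(x)=\sum_{r=1}^{2m}\Big\{(s_r-s_{r+1})^2+\sum_{i=1}^nx_{r,i}^2
-\frac{s_r^2}d\Big\}.
\]
Since consecutive sets are disjoint, the matrix $D$ of Lemma~\ref{lem:gauss} is
diagonal. Its entries are at most $3$. By Cauchy-Schwarz,
\[
\sum_ix_{r,i}^2\ge\frac{s_r^2}d,\qquad
\sum_rs_r^2\le4m^2\sum_r(s_r-s_{r+1})^2 .
\]
Therefore $U(x)\ge\min\{1,d/(4m^2)\}\sum_{r,i}x_{r,i}^2$, and the RG gap is at
least
\[
\min\Big\{\frac1{3n},\frac1{60m^2}\Big\}\ge\gamma .
\]

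Let $z_{r,i}=(2m+1-r)/d$ for $i\in S_r$, and let $z_{r,i}=0$ otherwise. At $z$,
every difference $s_r-s_{r+1}$ equals one, and $U(z)=2m$. Run $v$ on $f_z$. By
Lemma~\ref{lem:gauss}, this amounts to successive minimizations of $U$ over
columns. Since $D$ is diagonal, such a step changes only entries at which the
partial derivative of $U$ is non-zero.

An entry $(r,i)$ with $i\notin S_r$ stays at zero forever. For $r\ge2$, the
partial derivatives in row $r$ vanish as long as the rows from $r-1$ onward keep
their initial values. By induction on $r$, the rows from $r$ onward are
unchanged through the end of the $r$th piece. Indeed, that piece contains no
letter of $S_r$, so it cannot move row $r$, and hence it cannot move any later
row.

The final point $z'$ thus agrees with $z$ from row $m$ onward. So
$U(z')\ge m+1$, and
\[
\|P_v\|^2=\|P_v^*\|^2\ge\frac{U(z')}{U(z)}>\frac12 .
\]
In particular, $\|P_v\|>1/e$. \qed

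\end{document}
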